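\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ext}{\partial^{\rm ext}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sr}{\mathsf r}
\newcommand{\mf}{m_{\rm f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}

\title{Exponential decay and its failure in the ordered phase\\ of real-valued spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
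\maketitle

\begin{abstract}
We consider nearest-neighbour ferromagnets on $\Z^d$ with an even single-site measure. Gunaratnam, Krachun, Panagiotis, Panis and Severo conjectured that their random cluster measure is unique and exponentially mixing at every $\beta>\beta_c$. We disprove both conjectures. In every dimension $d\ge2$, first-order transitions occur inside the ordered phase for a dense set of single-site measures. On $\Z^2$, a model with four spin values has a second critical point inside the ordered phase, where the plus state has infinite correlation length. In the other direction, we prove uniqueness and exponential mixing at every $\beta>\beta_c$ under the GHS inequality. This covers the Blume--Capel model with $\Delta\ge-\log4$ and all $P(\varphi)$ models with $P'$ convex on $[0,\infty)$, in all dimensions.
\end{abstract}

\section{Introduction}

The Ising model on $\Z^d$ has a single critical temperature, and at every other temperature the truncated correlations of its pure phases decay exponentially. Replacing the spins $\pm1$ by real variables with an even distribution gives a much larger family of ferromagnets, which includes the Blume--Capel model and the lattice $P(\varphi)$ field theories. These models can differ greatly from the Ising model at the transition, which may for instance be discontinuous. This article asks whether they can also differ from it below the transition temperature.

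Above that temperature they do not. Exponential decay was proved there for the Ising and $\varphi^4$ models by Aizenman, Barsky and Fern\'andez \cite{ABF}, and for the whole family by Panagiotis and Veitch \cite{PV}. Much less is known in the ordered phase. For the Ising model, Bodineau \cite{Bod05,Bod06} proved slab percolation and uniqueness of the random cluster measure (see also \cite{Rao}), and Duminil-Copin, Goswami and Raoufi \cite{DCGR} proved exponential decay (see also \cite{GPPS26}). For the $\varphi^4$ model, uniqueness and supercritical sharpness were obtained in \cite{GPPS22,GPPS25}. These results rest on random currents or on the Lee--Yang theorem. Planar arguments give exponential decay for the Blume--Capel model on $\Z^2$ \cite{GKP}.

Gunaratnam, Krachun, Panagiotis, Panis and Severo \cite{GKPPS} recently proved that, for every model in the family, macroscopic clusters of the random cluster representation are locally unique throughout the ordered phase. They conjectured that uniqueness and exponential mixing hold there as well. We show that both conjectures are false, and that both become true under the Griffiths--Hurst--Sherman (GHS) inequality.

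\subsection{Definitions and main results}

Let $d\ge2$, let $|x|$ be the sup norm, and let $\Lambda_n(x)=\{y:|y-x|\le n\}$ and $\Lambda_n=\Lambda_n(0)$. The inner and outer vertex boundaries of $\Lambda$ are $\partial\Lambda$ and $\ext\Lambda$, and $\overline E(\Lambda)$ is the set of edges touching $\Lambda$.

\medskip\noindent\textbf{Spin model.} A measure $\rho$ on $\R$ is \emph{admissible} if it is even, is not concentrated at $0$, and satisfies $\int e^{As^2}d\rho(s)<\infty$ for every $A$. We normalise it to a probability measure when convenient. For a finite set $\Lambda$ and a boundary condition $\eta$ on $\ext\Lambda$, let
\[
d\nu^\eta_\Lambda(\tau)\propto\exp\Big(\beta\sum_{xy\in\overline E(\Lambda)}\tau_x\tau_y\Big)\prod_{x\in\Lambda}d\rho(\tau_x),\qquad \tau=\eta\text{ on }\ext\Lambda .
\]
We write $\nu^+_\beta=\langle\cdot\rangle^+_\beta$ for the plus state, $m^*=\langle\tau_0\rangle^+_\beta$ for its magnetisation, and $\beta_c=\inf\{\beta:m^*>0\}$, which lies in $(0,\infty)$. Truncated correlations are denoted by $\langle\tau_x;\tau_y\rangle=\langle\tau_x\tau_y\rangle-\langle\tau_x\rangle\langle\tau_y\rangle$.

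\medskip\noindent\textbf{Random cluster representation.} Given $\tau$, open each edge $xy$ independently with probability $1-e^{-2\beta(\tau_x\tau_y)^+}$. Call the resulting configuration $\omega$, and set $\sa=|\tau|$. A random cluster boundary condition $\#=(\xi,\sfb)$ consists of a partition $\xi$ of $\ext\Lambda$ and of numbers $\sfb_y\ge0$, $y\in\ext\Lambda$. Give the boundary spins the absolute values $\sfb$, and sum the Gibbs weight over all choices of boundary signs that are constant on each class of $\xi$. The law of $(\omega,\sa)$ is then the random cluster measure $\Psi^\#_\Lambda$. The free measure $\Psi^0_\Lambda$ corresponds to $\sfb=0$, and its infinite-volume limit is $\Psi^0_\beta$. The wired measure $\Psi^1_\beta$ is the law of $(\omega,\sa)$ under $\nu_\beta^+$. Set
\[
\Xi=\{\beta:\Psi^0_\beta\ne\Psi^1_\beta\}.
\]
Conjectures 1 and 2 of \cite{GKPPS} assert the following for every admissible $\rho$ and every $\beta>\beta_c$.
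\begin{enumerate}[label=(C\arabic*)]
\item $\Psi^0_\beta=\Psi^1_\beta$.
\item This measure is exponentially mixing: for some $c>0$ and all $n\ge1$, an event depending on $\Lambda_n$ and an event depending on $\Lambda_{2n}^c$ have covariance at most $e^{-cn}$ in absolute value.
\end{enumerate}
As shown in \cite[Section 1.2]{GKPPS}, exponential mixing of $\Psi^1_\beta$ implies exponential decay of $\langle\tau_0;\tau_x\rangle^+_\beta$.

\medskip
Our first result disproves (C1).

\begin{Thm}\label{thm:first}
Let $d\ge2$.
\begin{enumerate}[label=(\roman*)]
\item The set $\Xi$ meets $(\beta_c,\infty)$ when $\rho=\delta_{-1}+\delta_1+\eps(\delta_{-2}+\delta_2)$ with $\eps>0$ small. It also does so when $d\rho=e^{-P(s)}ds$ for a suitable even polynomial $P$ of degree $8$.
\item Every admissible probability measure is a limit, in total variation, of admissible measures for which $\Xi$ is unbounded.
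\end{enumerate}
\end{Thm}

One might still hope that the plus state is exponentially mixing at every $\beta>\beta_c$, whether or not other phases coexist with it. This also fails.

\begin{Thm}\label{thm:critical}
Let $d=2$. There are an admissible measure $\rho$ supported on four points and an inverse temperature $\beta>\beta_c(\rho)$ such that
\[
\limsup_{|x|\to\infty}\frac1{|x|}\log\langle\tau_0;\tau_x\rangle^+_\beta=0 .
\]
In particular, $\Psi^1_\beta$ is not exponentially mixing.
\end{Thm}

We turn to the positive result. A \emph{ferromagnet} is a probability measure on $\R^V$, with $V$ finite, proportional to $\exp(\sum J_{xy}\tau_x\tau_y+\sum h_x\tau_x)\prod d\rho_x(\tau_x)$, where $J,h\ge0$ and every $\rho_x$ is even. The GHS inequality states that $\langle\tau_x;\tau_y\rangle$ is non-increasing in each $h_z\ge 0$.

\begin{Def}\label{def:ghs}
An admissible measure $\rho$ is \emph{of GHS type} if the following holds, either with $u(s)=1+s^2$ or with $u$ a constant that bounds $|s|$ on the support of $\rho$. For all small $t\ge0$, the GHS inequality is valid for all ferromagnets in which each $\rho_x$ is either $\rho_t:=e^{-tu}\rho$ or of the form $\delta_a+\delta_{-a}$.
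\end{Def}

\begin{Ex}
Ellis, Monroe and Newman \cite{EMN} proved the GHS inequality whenever each $\rho_x$ belongs to a class that contains the measures $\delta_a+\delta_{-a}$, the even probability measures on $\{-1,0,1\}$ with mass at most $2/3$ at $0$, and the measures $e^{-P(s)}ds$ with $P$ even, $C^1$ and $P'$ convex on $[0,\infty)$. The following are therefore of GHS type.
\begin{itemize}
\item The Blume--Capel measure $\delta_0+e^\Delta(\delta_{-1}+\delta_1)$ with $\Delta\ge-\log4$. Take $u=1$.
\item Every admissible $e^{-P(s)}ds$ with $P$ as above, for instance $P(s)=s^6-as^2$ with $a\in\R$. Take $u=1+s^2$.
\end{itemize}
\end{Ex}

\begin{Thm}\label{thm:ghs}
Let $d\ge2$, let $\rho$ be of GHS type, and let $\beta>\beta_c$. Then $\Psi^0_\beta=\Psi^1_\beta=:\Psi_\beta$. Moreover, there are $c,C>0$ such that, for every $L\ge1$, every $\#=(\xi,\sfb)$ with $\sfb\le10L$, and every event $A$ depending on $\Lambda_{6L}$,
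\begin{equation}\label{eq:main}
\big|\Psi^\#_{\Lambda_{10L}}[A]-\Psi_\beta[A]\big|\le Ce^{-cL}.
\end{equation}
In particular, \textup{(C1)} and \textup{(C2)} hold, and $\langle\tau_0;\tau_x\rangle^+_\beta\le Ce^{-c|x|}$ for all $x$.
\end{Thm}

\subsection{Consequences and comments}

Together with \cite{PV}, Theorem \ref{thm:ghs} gives exponential decay of truncated correlations at every $\beta\ne\beta_c$ for models of GHS type. It also removes, for these models, the hypothesis $\beta\notin\Xi$ from the surface-order large deviation bounds and from the description of the plus state in \cite[Theorems 1.8 and 1.11]{GKPPS}. Theorem \ref{thm:first}(ii) shows that $\Xi$, which is countable by \cite[Theorem 1.7]{GKPPS}, can be infinite.

First-order transitions between two ordered phases are familiar to physicists, and the proof of Theorem \ref{thm:first} uses only classical tools. For the spin-$3/2$ Blume--Capel model, a close relative of our four-valued example, numerical work predicts a first-order line that ends inside the ordered region \cite{XALP}. Theorem \ref{thm:critical} proves that, in our example, the correlation length is infinite at such an endpoint. The difficulty is that no symmetry exchanges the two phases that merge there.

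We do not determine whether the point in Theorem \ref{thm:critical} belongs to $\Xi$, and its proof is two-dimensional. We prove nothing at $\beta=\beta_c$. The conjectures remain open for the Blume--Capel model when $d\ge3$ and $\Delta<-\log4$.

\subsection{Strategy of proof}

For Theorem \ref{thm:first}, we place a gap in the support of $\rho$. By Gaussian domination \cite{FSS}, the spins lie mostly on one side of the gap. As $\beta$ grows they must change sides, and they can only do so by a jump, as in \cite{KS}.

For Theorem \ref{thm:critical}, we follow this jump in a two-parameter family until it disappears, and we assume exponential decay at the endpoint. In the plane, changing a fraction $\eps$ of the spins on the boundary of $\Lambda_n$ alters probabilities by a factor $e^{O(\eps n)}$, which exponential decay can absorb. Hence the plus state is stable: if an annulus has nearly the right magnetisation, its interior is in the plus state. If the endpoint is a point of uniqueness, stability yields a finite-size criterion in the style of \cite{MO}, so there is no jump nearby. If it is not, stability and the chessboard estimate yield a forbidden gap for the magnetisation, in the sense of \cite{BK}, so the jump continues past the endpoint. Both conclusions are absurd.

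For Theorem \ref{thm:ghs}, the GHS inequality bounds the susceptibility in a field $t>0$ by $O(1/t)$, but our model has no field. We create one by observing a sparse set of sites, with density of order $t$ and with a bias towards low spins. Unobserved sites then feel a field $t$. This device is inspired by the field dynamics of \cite{CFYZ} and the localisation schemes of \cite{CE}. Observed negative spins would take us outside the scope of GHS, so we remove their clusters, which are small by \cite{GKPPS}. Now compare two boundary conditions. A density $\delta$ of disagreements produces a density $O(t\delta)$ of differing observations, each of which changes the total magnetisation by $o(1/t)$. The density of disagreements is therefore a small fraction of itself, up to a boundary term.

\medskip\noindent\textbf{Organisation of the paper.} Section \ref{sec:prelim} collects the preliminaries. Theorems \ref{thm:first} and \ref{thm:critical} are proved in Sections \ref{sec:first} and \ref{sec:critical}. Section \ref{sec:compare} compares ordered measures locally, and Section \ref{sec:ghs} proves Theorem \ref{thm:ghs}. The last two sections are independent of Sections \ref{sec:first} and \ref{sec:critical}.

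\section{Preliminaries}\label{sec:prelim}

The constants $c,C>0$ may change from line to line and depend on $d,\rho,\beta$. Non-integer radii are rounded down. A spin measure is \emph{Gibbs in $\Lambda$} if its conditional law in $\Lambda$, given the other spins, is $\nu^\tau_\Lambda$. We write $\PP$ for the associated law of $(\tau,\omega)$. The symbol $\preceq$ denotes stochastic domination.

\subsection{Basic properties}

We use the following facts, for which see \cite[Section 2]{GKPPS} and \cite{LP}. Spin measures satisfy the FKG inequality and increase with the field, whatever its sign. In a ferromagnet, $\langle\tau_x\rangle$ increases with $J$ and $h$ (Griffiths' inequality). Random cluster measures satisfy the FKG inequality and the domain Markov property. They increase with $\beta$ and with the boundary condition, and the free ones increase with the domain.

Call a Gibbs measure $\mu$ \emph{tempered} if $\sup_x\mu[e^{A\tau_x^2}]<\infty$ for every $A$. The plus state is the limit of $\nu^\eta_{\Lambda_n}$ with $\eta\equiv\log n$. It is tempered and mixing, and every tempered Gibbs measure lies between $\nu^+$ and its image $\nu^-$ under $\tau\mapsto-\tau$. One has $m^*=\Psi^1_\beta[\sa_0\one_{0\lr\infty}]$, and we set
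\[
\mf=\Psi^0_\beta[\sa_0\one_{0\lr\infty}]\le m^* .
\]

\begin{Lem}\label{lem:moments}
Let $V$ be finite. Suppose that under $\mu$, for each $x\in V$, the conditional law of $\tau_x$ given the other spins is proportional to $e^{s\tau_x}d\rho(\tau_x)$ with $|s|\le1+\beta\sum_{y\sim x}|\tau_y|$. Suppose also that $|\tau_y|\le b_y$ on $\ext V$. Then for every $A>0$ and $x\in V$,
\[
\log\mu[e^{A\tau_x^2}]\le C+A\max_{y\in\ext V}2^{-|x-y|}b_y^2 .
\]
Here $C$ depends only on $A$, $d$, and upper bounds on $\beta$ and on one Gaussian moment of the probability measure $\rho$.
\end{Lem}

\begin{proof}
We have $\int e^{s\tau}d\rho\ge1$ and $s\tau\le\eps s^2+\tau^2/(4\eps)$. Taking $\eps$ small, the conditional expectation of $e^{A\tau_x^2}$ is at most $C\exp(\frac A{4d}\sum_{y\sim x}\tau_y^2)$. By H\"older's inequality, $\phi_x=\log\mu[e^{A\tau_x^2}]$ satisfies $\phi_x\le C+\frac12\max_{y\sim x}\phi_y$. Now iterate.
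\end{proof}

The same proof applies on a torus. If $\beta\notin\Xi$, monotonicity shows that $\Psi^\#_{\Lambda_n}\to\Psi^0_\beta$ uniformly over $\sfb\le\log n$. By the Markov property and Lemma \ref{lem:moments}, this has two consequences for $\beta\notin\Xi$. The random cluster measures on large tori converge to $\Psi^0_\beta$, and $\Psi^0_{\beta'},\Psi^1_{\beta'}\to\Psi^0_\beta$ as $\beta'\to\beta$.

\subsection{Local uniqueness}

Let $U(R)$ be the event that some open path crosses $\Lambda_{8R}\setminus\Lambda_R$, and that any two open paths crossing $\Lambda_{4R}\setminus\Lambda_{2R}$ are connected in $\Lambda_{8R}\setminus\Lambda_R$. The main result of \cite{GKPPS} (Theorem 1.5 there) states that, for every admissible $\rho$ and every $\beta>\beta_c$,
\begin{equation}\label{eq:LU}
\lim_{R\to\infty}\inf_\#\Psi^\#_{\Lambda_{10R}}[U(R)]=1 .
\end{equation}

\begin{Lem}\label{lem:LU}
Let $\beta>\beta_c$. For every $R$ and $\#$, each of the following has probability at least $1-Ce^{-cR}$.
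\begin{enumerate}[label=(\roman*)]
\item Under $\Psi^\#_{\Lambda_{10R}}$, the event $U(R)$.
\item Under $\Psi^\#_{\Lambda_{10R}}$, an open path crosses $\Lambda_{9R}\setminus\Lambda_{8R}$, and all open paths in $\Lambda_{9R}$ of diameter at least $R/2$ lie in one cluster.
\item Under $\Psi^\#_{\Lambda_{4R}}$, the restriction of $\omega$ to $\Lambda_{2R}\setminus\Lambda_R$ has at most one crossing cluster, and the cluster of $0$ does not have radius exactly $R$.
\end{enumerate}
\end{Lem}

\begin{proof}
This is the usual renormalisation. Call $x\in R'\Z^d$ good if the translate of $U(R')$ by $x$ occurs. The crossing clusters at adjacent good points are connected to each other, and a long open path passing through $\Lambda_{2R'}(x)$ is connected to the crossing cluster at the good point $x$. For a fixed large $R'$, \eqref{eq:LU} and \cite{LSS} show that good points dominate a site percolation of density close to $1$. By Peierls' argument, with probability $1-Ce^{-cR}$ there are a path of good points crossing $\Lambda_{8R}\setminus\Lambda_R$ and a $*$-connected surface of good points separating the two boundaries of $\Lambda_{4R}\setminus\Lambda_{2R}$. This gives (i).

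For (ii) and (iii), take $R'=R/100$ and use (i) and a union bound to make all relevant points good. For the first part of (iii), use only the points near $\partial\Lambda_{3R/2}$, so that the connections stay in the annulus.
\end{proof}

Let $\mathcal B_R$ be the event that $\Lambda_{2R}\setminus\Lambda_R$ has two crossing clusters or that $\sa_y>R$ for some $y\in\ext\Lambda_R$. Its translate by $x$ is $\mathcal B_R(x)$. Let $\mathcal H_R$ be the $\sigma$-algebra generated by the spins outside $\Lambda_{2R}$, the absolute values outside $\Lambda_R$, and the edges not touching $\Lambda_R$.

\begin{Lem}\label{lem:screen}
Let $\PP$ be Gibbs in $\Lambda_{2R}$. Outside $\mathcal B_R$, the conditional law of $(\omega,\sa)$ in $\Lambda_R$ given $\mathcal H_R$ is $\Psi^\#_{\Lambda_R}$ for some $\#$ with $\sfb\le R$.
\end{Lem}

\begin{proof}
Let $\xi$ be the partition of $\ext\Lambda_R$ induced by the known edges. At most one class is connected to $\Lambda_{2R}^c$, so at most one class has a prescribed sign. By spin-flip symmetry, prescribing the sign of one class divides all random cluster weights by $2$.
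\end{proof}

\subsection{Anchored states}

Let $\beta>\beta_c$, let $L$ be large, and let $\#$ be a boundary condition on $\Lambda_{10L}$ with $\sfb\le10L$. Sample $\Psi^\#_{\Lambda_{10L}}$ and give independent uniform signs to the clusters, after wiring. Condition on the event that $|\tau|\le L$ on $\ext\Lambda_{8L}$ and that an open path of positive spins crosses $\Lambda_{9L}\setminus\Lambda_{8L}$. We call the resulting law $\PP$ the \emph{anchored state} of $\#$, and we write $\nu$ for its spin marginal. Let $\nu'$ be the measure on $\Lambda_{8L}$ with constant boundary condition $L$, and let $\PP'$ be its extension to $(\tau,\omega)$. Both measures are Gibbs in $\Lambda_{8L}$, and $\nu\preceq\nu'$ there.

The \emph{probe} at $x$ reveals the following. If $\tau_x\ge0$, it reveals $\tau_x$. If $\tau_x<0$, it reveals the cluster of $x$, the spins on this cluster, and the absolute values on its outer boundary. Its \emph{size} $\sr_x$ is the least integer $R\ge1$ such that all the sites involved lie in $\Lambda_R(x)$ and have absolute value at most $R$.

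\begin{Lem}\label{lem:anchor}
The law of $(\omega,\sa)$ under $\PP$ is within $Ce^{-cL}$ of $\Psi^\#_{\Lambda_{10L}}$ in total variation. For $x\in\Lambda_{7L}$,
\begin{equation}\label{eq:anchor}
\nu[\tau_x]=\Psi^\#_{\Lambda_{10L}}[\sa_x\one_{x\lr\partial\Lambda_{L/2}(x)}]+O(e^{-cL}).
\end{equation}
Under $\PP$ and $\PP'$, the Gaussian moments of $\tau_x$ are bounded, and for $R\le L/10$ the events $\{\sr_x>R\}$ and $\mathcal B_R(x)$ have probability at most $Ce^{-cR}$.
\end{Lem}

\begin{proof}
Consider the event that Lemma \ref{lem:LU}(ii) holds at scale $L$ and that $\sa\le L$ on $\ext\Lambda_{8L}$. It has probability $1-Ce^{-cL}$. On it, the conditioning event has probability exactly $1/2$ given $(\omega,\sa)$, and it forces all paths in $\Lambda_{9L}$ of diameter at least $L/2$ to be positive. This proves the first claim. It also proves \eqref{eq:anchor}, because a cluster that does not reach $\partial\Lambda_{L/2}(x)$ has a uniform sign.

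The moment bounds and the bound on $\mathcal B_R(x)$ follow from Lemmas \ref{lem:moments} and \ref{lem:LU}(iii). By the latter, under $\PP$ an open path of negative spins joins $x$ to distance $R$ with probability at most $Ce^{-cR}$. The conditional probability of this event given $\tau$ is decreasing in $\tau$, so the bound passes to $\PP'$.
\end{proof}

\section{First-order transitions in the ordered phase}\label{sec:first}

In this section we prove Theorem \ref{thm:first}. Given $\rho$ and a level $\kappa\ge0$ with $\rho(\{\kappa\})=0$, let $I=(\kappa-\frac14,\kappa+\frac14)$ and $f(\beta)=\Psi^0_\beta[\sa_0>\kappa]$.

\begin{Prop}\label{prop:gap}
There are $\beta_0\ge1$ and $\eps_0>0$, depending only on $d$, with the following property. Suppose that $\rho([\kappa+\frac14,\infty))>0$ and $\rho(I)\le\eps_0\,\rho([\kappa+\frac14,\infty))$.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa=0$, then $\beta_c\le\beta_0$.
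\item If $\kappa>0$, $\beta_0\le\beta'<\beta''$ and $f(\beta')<\frac12<f(\beta'')$, then $\Xi$ meets $[\beta',\beta'']$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\beta\ge\beta_0$, and let $\mu$ be a limit point of the spin measures on even tori. It is a tempered Gibbs measure. Gaussian domination \cite{FSS} holds for every single-site measure. It states that $\mu[\exp(\sum_eg_e\nabla_e\tau)]\le\exp(\sum_eg_e^2/2\beta)$ for every finitely supported function $g$ on edges. Hence, for every finite set $F$ of edges,
\[
\mu\big[|\nabla_e\tau|\ge\tfrac12\text{ for all }e\in F\big]\le(2e^{-\beta/8})^{|F|}.
\]
Moreover, given all other spins, $\tau_x\in I$ has probability at most $\eps_0$. To see this, compare $I$ with $[\kappa+\frac14,\infty)$ if the local field is positive, and with $(-\infty,-\kappa-\frac14]$ otherwise.

Call an edge \emph{cut} if exactly one of its endpoints has $\tau>\kappa$. A cut edge has $|\nabla_e\tau|\ge\frac12$ or has an endpoint with spin in $I$. So $n$ given edges are all cut with probability at most $2^n(2e^{-\beta/8})^{n/2}+4^n\eps_0^{n/4d}$. For suitable $\beta_0$ and $\eps_0$, Peierls' argument gives
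\begin{equation}\label{eq:peierls}
\mu[\tau_0>\kappa\ge\tau_x]\le1/100\qquad\text{for all }x .
\end{equation}

Let $\kappa=0$. If $\beta<\beta_c$, then $\mu=\nu^+$ is symmetric and mixing, so the left side of \eqref{eq:peierls} tends to $1/4$ as $|x|\to\infty$. This contradiction proves (i).

Let $\kappa>0$ and $\beta\notin\Xi$. Then $\sa$ has the same law under $\mu$ and $\nu^+$, and this law is mixing. By symmetry, \eqref{eq:peierls} gives $f(1-f)\le1/50$, so $f(\beta)\ne\frac12$. Since $f$ is continuous at every point outside $\Xi$, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
We need two bounds on $f$. First, conditioning on the neighbours of $0$ and using Lemma \ref{lem:moments},
\begin{equation}\label{eq:fsmall}
f(\beta)\le C\int_{|s|>\kappa}e^{d\beta s^2}d\rho(s),
\end{equation}
where $C$ depends only on $d$, $\beta$ and a bound on one Gaussian moment of $\rho$. Second, $f(\beta)\to1$ as $\beta\to\infty$ whenever $\rho([\kappa+\frac14,\infty))>0$. Indeed, $f$ is at least the corresponding probability for the free measure on a single edge. There the weight of $\{\sa_0\le\kappa\}$ is at most $\int e^{\beta\kappa|s|}d\rho$, while the total weight is at least $c\int e^{\beta(\kappa+1/4)|s|}d\rho$.

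For the four-valued measure, the hypothesis of Proposition \ref{prop:gap} holds at $\kappa=0$ and at $\kappa=3/2$. For $\kappa=3/2$ and small $\eps$, \eqref{eq:fsmall} gives $f(\beta_0+1)<\frac12$. So $\Xi$ contains a point $\beta\ge\beta_0+1>\beta_c$. Next, take
\[
P(s)=\lambda(s^2-1)^2(s^2-4)^2+bs^2 .
\]
As $\lambda\to\infty$, the normalised measure $e^{-P}ds$ converges, with all its Gaussian moments, to the four-valued measure with $\eps=e^{-3b}/2$. The same argument therefore applies if $b$ is large and $\lambda$ is then chosen large. This proves (i).

For (ii), restrict $\rho$ to $[-K,K]$ with $K$ large, add $\sum_{k\ge1}\eps_k(\delta_{K+k}+\delta_{-K-k})$, and normalise. We require $0<\eps_k\le e^{-(K+k)^3}$, which bounds the Gaussian moments independently of the choice of $(\eps_k)$. By \eqref{eq:fsmall}, if $(\eps_k)$ decreases fast enough, then $f(\beta_0+k)<\frac12$ at the level $\kappa=K+k-\frac12$, for every $k$. Hence $\Xi$ meets $[\beta_0+k,\infty)$ for every $k$.
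\end{proof}

\section{A second critical point}\label{sec:critical}

In this section $d=2$, and we prove Theorem \ref{thm:critical}. For $K$ large and $\lambda\in\R$, let
\[
\rho=\sum_{s=\pm1}e^{\lambda s}(\delta_{K+s}+\delta_{-K-s}),\qquad p=(\beta,\lambda),\qquad h=\lambda+4K\beta .
\]
Fix $\beta_1=1/100$, $\beta_2=\beta_0+2$ and $h_0=8\beta_2+10$. We work in a neighbourhood of the parallelogram $\mathcal P=\{\beta_1\le\beta\le\beta_2,\ |h|\le h_0\}$. We call $p$ a \emph{uniqueness point} if $\Psi^0=\Psi^1$ at $p$, and a \emph{coexistence point} otherwise.

Given everything else, an edge is open with probability at least $\tanh(\beta(K-1)^2)$. For $K$ large, $\omega$ thus dominates a Bernoulli percolation of density close to $1$. Consequently $\beta>\beta_c(\rho)$ near $\mathcal P$, and the estimates of Lemma \ref{lem:LU} hold with constants independent of $p$ and $K$. In particular, $m^*$ and $\mf$ are uniform limits of expectations of local functions, so $m^*$ is continuous at every uniqueness point.

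\subsection{The endpoint of the first-order line}

Let $\delta_n(p)$ be the largest difference between the probabilities of the event $\{\sa_0=K+1\}$, or of an event $\{\omega_e=1\}$ with $e\ni0$, under two measures $\Psi^\#_{\Lambda_n}$ with $\sfb\le K+1$. It is attained by the two extremal boundary conditions, so it is continuous in $p$.

\begin{Lem}\label{lem:criterion}
There are $n_0,\eps_1>0$, independent of $p$ and of large $K$, such that $p$ is a uniqueness point whenever $n^2\delta_n(p)<\eps_1$ for some $n\ge n_0$.
\end{Lem}

\begin{proof}
Couple the two extremal measures on $\Lambda_{3n}$ monotonically. Except with probability $Cn^2\delta_n+Ce^{-cn}$, the two configurations agree on $\Lambda_{2n}\setminus\Lambda_n$ and have at most one crossing cluster there. They then induce the same boundary condition on $\Lambda_n$. Hence
\[
\delta_{3n}\le(Cn^2\delta_n+Ce^{-cn})\delta_n\le\delta_n/100 .
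\]
This can be iterated, and gives $\delta_{3^kn}\to0$.
\end{proof}

Fix $n$ and let $K\to\infty$. Then all edges inside $\Lambda_n$ are open with probability tending to $1$. On this event, the variables $s_x=\sa_x-K$ have weight $\prod_{xy}2\sinh(\beta\sa_x\sa_y)\prod_xe^{\lambda s_x}$. So, given their values on $\partial\Lambda_n$, they follow asymptotically the Ising model with coupling $\beta$ and field $h$, uniformly over $\mathcal P$. On the three sides $\beta=\beta_1$ and $h=\pm h_0$ of $\mathcal P$, this Ising model satisfies Dobrushin's condition uniformly. Choosing $n$ large and then $K$ large, we obtain two properties.
\begin{itemize}
\item The criterion of Lemma \ref{lem:criterion} holds on these three sides, and hence near them.
\item The probability $\Psi^0[\sa_0>K]$ is below $\frac12$ on the side $h=-h_0$, and above $\frac12$ on the side $h=h_0$.
\end{itemize}
We now fix such a $K>h_0$. By Proposition \ref{prop:gap}(ii) with $\kappa=K$, there is a coexistence point in $\mathcal P$ with $\lambda=-4K(\beta_0+1)$.

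Let $p_*=(\beta_*,\lambda_*)$ maximise $\lambda$ over the closure of the set of coexistence points in $\mathcal P$. It does not lie on the three sides above. It does not lie on the side $\beta=\beta_2$ either, since $\lambda<-4K(\beta_0+1)$ there. So $p_*$ is an interior point of $\mathcal P$, and:
\begin{equation}\label{eq:endpoint}
\begin{gathered}
p_*\text{ is a limit of coexistence points;}\\
\text{all points near $p_*$ with $\lambda>\lambda_*$ are uniqueness points.}
\end{gathered}
\end{equation}
We prove Theorem \ref{thm:critical} at $p_*$. For the rest of the section, $\nu^+$, $m^*$ and $\mf$ refer to $p_*$ unless an argument is shown, and we assume for contradiction that
\begin{equation}\label{eq:assume}
\langle\tau_0;\tau_x\rangle^+\le Ce^{-c|x|}.
\end{equation}

\subsection{Stability of the plus state}

Let $A_n=\Lambda_{2n+1}\setminus\Lambda_n$. Write $\bar\tau(S)$ for the average of $\tau$ over a set $S$.

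\begin{Lem}\label{lem:stable}
Under \eqref{eq:assume}, there are $\eps,c_1>0$ with the following property. Let $F$ be a function of the spins in $\Lambda_{n/2}$ with $|F|\le1$. Call $k\in[n,2n]$ \emph{good} for $\tau$ if $|\nu^\tau_{\Lambda_k}[F]-\nu^+[F]|\le e^{-c_1n}$. Then, as $n\to\infty$,
\[
\nu^\eta_{\Lambda_{3n}}\big[\bar\tau(A_n)\ge m^*-\eps\text{ and no $k$ is good}\big]\to0,
\]
uniformly in $F$ and in boundary conditions $\eta$ with values in the support of $\rho$.
\end{Lem}

\begin{proof}
Distinct spin values differ by at least $2$. So if $G$ depends on the spins in $S$ and $|G|\le1$, both functions $\sum_{x\in S}\tau_x\pm G$ are increasing. As in \cite{New}, the FKG inequality then gives, for such a $G$ with $S=\ext\Lambda_k$,
\[
|\langle F;G\rangle^+|\le\sum_{x\in\Lambda_{n/2}}\sum_{y\in\ext\Lambda_k}\langle\tau_x;\tau_y\rangle^+\le Ce^{-cn}.
\]
Take for $G$ the sign of $\nu^\tau_{\Lambda_k}[F]-\nu^+[F]$. Let $E_k$ be the set of configurations on $\ext\Lambda_k$ for which $k$ is not good. By Markov's inequality, $\nu^+[E_k]\le e^{-c_1n}$ if $c_1$ is small and $n$ is large.

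Changing one spin changes the probability of a configuration by a bounded factor, and $\ext\Lambda_k$ has $O(n)$ sites. Hence, for some $\eps'>0$, the set of configurations within Hamming distance $\eps'n$ of $E_k$ has $\nu^+$-probability at most $e^{-c_1n/2}$.

Let $\tau\sim\nu^\eta_{\Lambda_{3n}}$ and $\tau^+\sim\nu^+$, and let $\sigma$ be a sample in $\Lambda_{3n}$ with the maximal boundary condition $K+1$. Couple them so that $\tau\le\sigma$ and $\tau^+\le\sigma$. In probability, the average of $\sigma-\tau^+$ over $A_n$ tends to $0$, and that of $\tau^+$ tends to $m^*$. Moreover,
\[
|\tau-\tau^+|\le(\tau^+-\tau)+2(\sigma-\tau^+).
\]
So, up to an event of probability $o(1)$, the inequality $\bar\tau(A_n)\ge m^*-\eps$ implies that $\tau$ and $\tau^+$ differ at no more than $2\eps|A_n|$ sites of $A_n$. If $\eps$ is small, they then differ at no more than $\eps'n$ sites of one of the disjoint sets $\ext\Lambda_k$. With probability $1-o(1)$, the configuration $\tau^+$ is at distance more than $\eps'n$ from every $E_k$. That value of $k$ is then good for $\tau$.
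\end{proof}

The event that $k$ is the largest good index depends only on the spins outside $\Lambda_k$. Therefore, conditionally on the existence of a good index, the expectation of $F$ is within $e^{-c_1n}$ of $\nu^+[F]$.

\subsection{Proof of Theorem \ref{thm:critical}}

We distinguish two cases and contradict \eqref{eq:endpoint} in each.

\paragraph{Case 1: $\mf=m^*$.} Let $\#$ be a boundary condition on $\Lambda_{10n}$ with $\sfb\le K+1$, and let $\PP$ be its anchored state, with $L=n$. By \eqref{eq:anchor}, Lemma \ref{lem:LU}(iii) and monotonicity, $\nu[\tau_x]$ lies between $\mf-o(1)$ and $m^*+o(1)$ for $x\in A_n$. Also, $\nu$ is dominated by the maximal measure in $\Lambda_{3n}$, under which $\bar\tau(A_n)\to m^*$ in probability. Hence $\PP[\bar\tau(A_n)\ge m^*-\eps]\to1$, uniformly in $\#$.

Let $E$ be one of the events in the definition of $\delta_n$, and apply Lemma \ref{lem:stable} to $F=\PP[E\mid\tau]$. The event that no index is good has probability $o(1)$ and belongs to $\mathcal H_{n/2}$. By Lemma \ref{lem:screen}, outside $\mathcal B_{n/2}$ we have $|\PP[E\mid\mathcal H_{n/2}]-\Psi^1[E]|\le\delta_{n/2}$. It follows that
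\[
|\PP[E]-\Psi^1[E]|\le o(1)\,\delta_{n/2}+Ce^{-cn},\qquad\text{so}\qquad\delta_{10n}\le o(1)\,\delta_{n/2}+Ce^{-cn}.
\]
Thus $\delta_n(p_*)$ decays faster than any power of $n$. By continuity, the criterion of Lemma \ref{lem:criterion} holds in a neighbourhood of $p_*$. This contradicts \eqref{eq:endpoint}.

\paragraph{Case 2: $\mf<m^*$.} Decrease $\eps$ so that $\mf<m^*-\eps$, and set $m_1=m^*-\eps/2$. We first show that
\begin{equation}\label{eq:forbidden}
m^*(p)\ne m_1\quad\text{for every uniqueness point $p$ near $p_*$.}
\end{equation}
Let $M$ be a large integer, depending on $K$ and $\eps$, and let $n=M^2j$ with $j$ large. A \emph{tile} is a translate $T$ of $\{1,\dots,Mj\}^2$. It is \emph{intermediate} if $|\bar\tau(T)-m_1|\le2\eps/5$. If all the tiles of a tiling of the plane are intermediate and $M$ is large, then
\begin{equation}\label{eq:window}
\bar\tau(A_n)\ge m^*-\eps\qquad\text{and}\qquad\bar\tau(\Lambda_{n/2})\le m^*-\eps/20 .
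\end{equation}
Apply Lemma \ref{lem:stable} to the indicator $F$ of the second event, for which $\nu^+[F]\to0$. We find that \eqref{eq:window} has $\nu^\eta_{\Lambda_{3n}}$-probability less than some $\gamma_j$, for all $\eta$, where $\gamma_j\to0$. For fixed $j$, this bound remains true for all $p$ in a neighbourhood $\mathcal U_j$ of $p_*$.

Let $p\in\mathcal U_j$, and consider a large torus whose side is a multiple of $2Mj$, tiled by $N$ tiles. It contains $cN/M^2$ well-separated translates of $\Lambda_{3n}$. By the Markov property, all its tiles are intermediate with probability at most $z^N$, where $z=\gamma_j^{c/M^2}$. The model is reflection positive, so the chessboard estimate \cite{FILS} shows that any $k$ given tiles of a tiling are all intermediate with probability at most $z^k$. This bound passes to a limit point $\mu$ of the torus measures.

Colour $x\in j\Z^2$ according to whether the tile $T$ with corner $x$ has $\bar\tau(T)>m_1$. If $M$ is large, the averages over the tiles at neighbouring points differ by at most $\eps/4$. So if two neighbours have different colours, both of their tiles are intermediate. These tiles belong to $M^2$ tilings, so any $k$ of them are all intermediate with probability at most $z^{k/M^2}$. By Peierls' argument, two given points have different colours with $\mu$-probability $o(1)$ as $j\to\infty$, uniformly in the points and in $p\in\mathcal U_j$.

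Suppose that $p$ is a uniqueness point. The random cluster measures on tori then converge to $\Psi^1$, and large clusters are locally unique, so $\mu=\frac12(\nu^+_p+\nu^-_p)$. The above bounds therefore hold for $\nu^+_p$, up to a factor $2$. As $\nu^+_p$ is mixing, one of the two colours has probability $1-o(1)$. A given tile is intermediate with probability $o(1)$. Thus one of the events $\{\bar\tau(T)>m_1+2\eps/5\}$ and $\{\bar\tau(T)<m_1-2\eps/5\}$ has probability $1-o(1)$. The spins are bounded, so \eqref{eq:forbidden} holds on $\mathcal U_j$ for $j$ large.

Finally, $\Xi$ is countable for each fixed $\rho$ \cite[Theorem 1.7]{GKPPS}. So we can choose uniqueness points $(\beta_\pm,\lambda_*)$, as close to $p_*$ as we like, with $\beta_-<\beta_*<\beta_+$. By monotonicity in $\beta$,
\[
m^*(\beta_-,\lambda_*)\le\mf<m_1<m^*\le m^*(\beta_+,\lambda_*).
\]
By continuity, $m^*(\beta_-,\lambda)<m_1<m^*(\beta_+,\lambda)$ for $\lambda$ slightly larger than $\lambda_*$. By \eqref{eq:endpoint}, the segment $[\beta_-,\beta_+]\times\{\lambda\}$ consists of uniqueness points. Along it, $m^*(\cdot)$ is continuous and so takes the value $m_1$. This contradicts \eqref{eq:forbidden}, and completes the proof. \qed

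\section{Comparison between ordered measures}\label{sec:compare}

From now on, $\rho$ is of GHS type and $\beta>\beta_c$. In this section, $\nu\preceq\nu'$ are any two measures that are Gibbs in a box $\Lambda_N$, with $N$ large, and
\[
d_y=\nu'[\tau_y]-\nu[\tau_y]\ge0 .
\]
Our aim is to show that a rare local event carries only a small fraction of the difference between the two measures.

\begin{Lem}\label{lem:hamming}
There is a monotone coupling in which $\tau_x\ne\tau'_x$ has probability at most $C\sum_{|y-x|\le2}d_y$, for every $x\in\Lambda_{N-2}$.
\end{Lem}

\begin{proof}
Let $\rho^s\propto e^{s\tau}\rho$. By the GHS inequality for one site, the variance of $\rho^s$ is at most that of $\rho^0$. So $\rho^s$ and $\rho^{s'}$ are at distance at most $C|s-s'|$ in total variation. Their densities cross once, so their maximal coupling is monotone.

Start from any monotone coupling. Resample the even sites of $\Lambda_{N-1}$ with this maximal coupling, and then the odd sites. An even site $x$ now disagrees with probability at most $C\sum_{y\sim x}d_y$. An odd site disagrees only if one of its neighbours does.
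\end{proof}

Let $\mathcal F_R$ be the $\sigma$-algebra generated by the spins in $\Lambda_R\cup\ext\Lambda_R$ and the edges touching $\Lambda_R$. For $E\in\mathcal F_R$, set
\[
\|E\|_R=\sup\{|\PP[\phi]-\PP'[\phi]|:\phi\text{ is $\mathcal F_R$-measurable and }|\phi|\le\one_E\}.
\]
Let $\Delta_R$ be this quantity when $E$ is the whole space. Sampling the edges from common uniform variables, Lemma \ref{lem:hamming} gives
\begin{equation}\label{eq:Delta}
\Delta_R\le C\sum_{|y|\le R+3}d_y\qquad(R\le N-3).
\end{equation}

\begin{Lem}\label{lem:relative}
There are $c,C>0$ such that the following holds for all $R\le N/40$, with
\[
S_R=C\sum_{|y|\le N/2}e^{-c(R+|y|)}d_y+\sum_{N/40\le R'\le N/10}(\PP+\PP')[\mathcal B_{R'}] .
\]
\begin{enumerate}[label=(\roman*)]
\item Let $\phi$ be a function of $(\omega,\sa)$ in $\Lambda_R$ with $|\phi|\le1$. If $|\Psi^\#_{\Lambda_R}[\phi]|\le\eps$ whenever $\sfb\le R$, then $|\PP[\phi]-\PP'[\phi]|\le\eps\Delta_{2R}+S_R$.
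\item $\|\{\sr_0=R\}\|_R\le S_R$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\phi$ be $\mathcal F_R$-measurable with $|\phi|\le1$. Its conditional expectation $\tilde\phi$ given $\mathcal H_R$ is $\mathcal F_{2R}$-measurable, and is the same function for $\PP$ and $\PP'$. If $|\tilde\phi|\le\eps$ outside $\mathcal B_R$, then splitting $\tilde\phi$ according to $\mathcal B_R$ gives
\begin{equation}\label{eq:step}
|\PP[\phi]-\PP'[\phi]|\le\eps\Delta_{2R}+\theta_R,\qquad\theta_R:=\|\mathcal B_R\|_{2R}.
\end{equation}
By Lemma \ref{lem:screen}, this applies to $\phi$ as in (i). It also applies when $|\phi|\le\one_E$, where $E$ is an event of $(\omega,\sa)$ with $\Psi^\#_{\Lambda_R}[E]\le\eps$ whenever $\sfb\le R$.

By Lemmas \ref{lem:moments} and \ref{lem:LU}(iii), $\Psi^\#_{\Lambda_{4R}}[\mathcal B_R]\le Ce^{-cR}$ whenever $\sfb\le4R$. So \eqref{eq:step} at scale $4R$ yields
\[
\theta_R\le Ce^{-cR}\Delta_{8R}+\theta_{4R}.
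\]
Iterate until the scale lies in $[N/40,N/10]$, and bound the last $\theta$ by the probability of the corresponding event. With \eqref{eq:Delta}, this gives $\theta_R\le S_R$ for $R\le N/10$, and (i) follows.

For (ii), if $\sr_0=R\ge2$, then either the cluster of $0$ has radius exactly $R-1$, or $\sa_y>R-1$ for some $y\in\Lambda_R$. This event has $\Psi^\#_{\Lambda_{4R}}$-probability at most $Ce^{-cR}$ when $\sfb\le4R$. Apply \eqref{eq:step} at scale $4R$ and adjust the constants. The case $R=1$ follows from \eqref{eq:Delta}.
\end{proof}

\section{Exponential mixing under the GHS inequality}\label{sec:ghs}

We now take for $\nu\preceq\nu'$ the two measures of Lemma \ref{lem:anchor}, and we use only the edges inside $\Lambda_{8L}$. A quantity is \emph{negligible} if it is $O(L^{-K})$ for every $K$, uniformly in $\#$. Set $D_k=\sum_{x\in\Lambda_k}d_x$. The heart of the proof is the following statement.

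\begin{Prop}\label{prop:key}
The quantity $D_L$ is negligible.
\end{Prop}

Throughout its proof, we set
\[
t=L^{-1/4},\qquad r=\lceil\log^2L\rceil,\qquad\ell=\lfloor L^{1/(16d)}\rfloor,\qquad B=\Lambda_k\ \text{ with }L\le k\le6L .
\]

\subsection{Sparse observations}

Let $(\gamma_x)_{x\in B}$ be independent exponential variables of mean $1$, independent of $(\tau,\omega)$. \emph{Mark} every site of $\ext B$, and mark $x\in B$ if $\gamma_x<t(u(\tau_x)-\tau_x)$. The \emph{observation} $O$ consists of the marked sites and their probes. Let $V$ be the set of sites of $B$ whose spin is not revealed by $O$.

\begin{Lem}\label{lem:posterior}
Given $O$, the spins in $V$ form a ferromagnet $\mathcal S$. Its couplings equal $\beta$ on the edges inside $V$. Its field at $x$ is $t+\beta\sum_w\tau_w$, where $w$ ranges over the neighbours of $x$ with a revealed non-negative spin. Its single-site measure is $\delta_a+\delta_{-a}$ at the sites whose absolute value $a$ is revealed, and $\rho_t$ elsewhere.
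\end{Lem}

\begin{proof}
A site $x\in V$ is unmarked, which contributes the factor $e^{-tu(\tau_x)}e^{t\tau_x}$. Every revealed negative spin $\tau_w$ belongs to a revealed cluster. So an edge from $w$ to $x\in V$ is closed, and it has weight $e^{\beta\tau_x\tau_w}e^{-2\beta(\tau_x\tau_w)^+}=e^{-\beta|\tau_x||\tau_w|}$. This weight is known, because $|\tau_x|$ is revealed. No other condition in $O$ involves the spins in $V$.
\end{proof}

Let $F=\PP[\sum_{x\in B}\tau_x\mid O]$, and define $O'$, $\mathcal S'$ and $F'$ in the same way from $\PP'$. For any coupling of $O$ and $O'$, the number $D_k$ is the expectation of $F'-F$.

Suppose that $O$ and $O'$ reveal the same data outside a set $W$. Delete $W$ from $\mathcal S$, together with the couplings and fields due to the sites of $W$. We obtain a ferromagnet $\langle\cdot\rangle_\circ$ on $V\setminus W$, and we obtain the same one from $\mathcal S'$. Let $\langle\cdot\rangle^-_\circ$ be this ferromagnet with its field lowered by $t/2$ everywhere. Set
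\[
\chi(z)=\sum_y\langle\tau_z;\tau_y\rangle_\circ,\qquad A_w=\PP[|\tau_w|\mid O]+\PP'[|\tau_w|\mid O'],
\]
with $\chi(z)=0$ for $z\notin V\setminus W$.

\begin{Lem}\label{lem:cost}
One has
\[
F'-F\le\sum_{w\in W\cap(B\cup\ext B)}A_w\Big(1+\beta\sum_{z\sim w}\chi(z)\Big),\qquad t\chi(z)\le2\big(\langle\tau_z\rangle_\circ-\langle\tau_z\rangle^-_\circ\big).
\]
\end{Lem}

\begin{proof}
Let $x\in V\setminus W$. By Griffiths' inequality, $\mathcal S[\tau_x]\ge\langle\tau_x\rangle_\circ$. Under $\mathcal S'$, condition on the spins in $W$. The result is $\langle\cdot\rangle_\circ$ with an additional field at $z$ of at most $g_z=\beta\sum_{w\in W,\,w\sim z}|\tau_w|$. By monotonicity in the field and the GHS inequality, the conditional mean of $\tau_x$ is at most $\langle\tau_x\rangle_\circ+\sum_zg_z\langle\tau_x;\tau_z\rangle_\circ$. Averaging and summing over $x$ gives the first bound. The second holds because, by GHS, the covariances can only increase while the field is lowered by $t/2$.
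\end{proof}

To make the last difference small, we need to know that the weak field $t/2$ selects the positive phase. A \emph{tube from $x$} is a union of boxes $\Lambda_{30\ell}(x_i)$, where $x=x_0,x_1,\dots$ is a nearest-neighbour path in $x+\ell\Z^d$, stopped when it reaches distance $\sqrt L/2$ from $x$.

\begin{Lem}\label{lem:tube}
Fix $R$. Consider the ferromagnet on a tube from $x$ with couplings $\beta$, single-site measure $\rho_t$ and field $t/2$. Then $\langle\tau_y\rangle\ge\mf-o(1)$ as $L\to\infty$, uniformly over tubes and over $y\in\Lambda_R(x)$.
\end{Lem}

\begin{proof}
Let $\Psi$ be the free random cluster measure on the tube, with single-site measure $\rho_t$ and no field. Let $\sa(\mathcal C)$ be the sum of $\sa$ over a cluster $\mathcal C$. The field multiplies the weights by the increasing function $\prod_{\mathcal C}\cosh(t\sa(\mathcal C)/2)$. So the FKG inequality gives
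\[
\langle\tau_y\rangle\ge\Psi\big[\sa_y\tanh(t\sa(\mathcal C_y)/2)\big],
\]
where $\mathcal C_y$ is the cluster of $y$.

Consider a box of radius at most $20\ell$ with boundary values $\sfb\le r$. Replacing $\rho$ by $\rho_t$ multiplies the weights by a factor at most $1$. By Jensen's inequality and Lemma \ref{lem:moments}, this factor has mean at least $\exp(-Ct\ell^dr^2)=1-o(1)$. By Lemmas \ref{lem:moments} and \ref{lem:LU}(i), the event $U(\ell)$ therefore occurs at every $x_i$, outside an event of negligible $\Psi$-probability. In that case, if $y\lr\partial\Lambda_{5\ell}(y)$, then an open self-avoiding path of length $n=\lfloor\sqrt L/4\rfloor$ starts from $y$.

Given $\sa$, the edges are dominated by independent ones, with $vw$ open with probability at most $2\beta\sa_v\sa_w$. So the probability that some such path has $\sa_v\sa_w\le\eps$ on half of its edges is at most $(4d)^n(2\beta\eps)^{n/2}$. This is negligible for a small constant $\eps$. Outside this event, $\sa(\mathcal C_y)\ge c\sqrt L$, and $t\sqrt L\to\infty$.

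By monotonicity in the domain and the above comparison of $\rho_t$ with $\rho$, we conclude that
\[
\langle\tau_y\rangle\ge\Psi^0_{\Lambda_{20\ell}}[\sa_0\one_{0\lr\partial\Lambda_{5\ell}}]-o(1).
\]
By Lemma \ref{lem:LU}(iii), the right side tends to $\mf$.
\end{proof}

\subsection{The contraction estimate}

Call $x\in B$ a \emph{candidate} if $\gamma_x<tr^3$. Call $x$ \emph{isolated} if $\Lambda_{\sqrt L}(x)\subset B$ and some tube from $x$ has no candidate other than $x$ within distance $\ell$. Isolation depends only on $(\gamma_y)_{y\ne x}$. A box of radius $31\ell$ contains a candidate with probability at most $L^{-1/8}$. So, by Peierls' argument, a site with $\Lambda_{\sqrt L}(x)\subset B$ is isolated with probability at least $1-L^{-c}$.

A configuration is \emph{regular} if $\sr_y\le r$ for all $y\in\Lambda_{7L}$. By Lemma \ref{lem:anchor}, irregular configurations have negligible probability under $\PP$ and $\PP'$. In a regular configuration, every marked site of $B$ is a candidate.

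Let $\mathcal S_x$ be the ferromagnet that Lemma \ref{lem:posterior} gives when $x$ is treated as unmarked. Given $R_1$ and $\eps$, let $X_x$ be the event that $x$ is isolated, that $(\tau,\omega)\sim\PP$ is regular, and that
\[
\mathcal S_x[\tau_y]>\mf+\eps\quad\text{for some }y\in\Lambda_{R_1+1}(x).
\]
This event is independent of $\gamma_x$. Let $\pi_L$ be its largest probability over $x$ and $k$.

\begin{Lem}\label{lem:contract}
There are constants $R_1,\eps,C>0$ such that $D_L\le CL^d\pi_L$, up to a negligible error.
\end{Lem}

\begin{proof}
We build a coupling, bound $F'-F$, and take expectations.

\paragraph{Step 1: the coupling.} Use the same variables $\gamma$ for both measures. Independently of $\gamma$, sample a \emph{base pair} from the coupling of Lemma \ref{lem:hamming}, with edges built from common uniform variables.

For each isolated candidate $x$, resample both configurations in $Q_x=\Lambda_{100r}(x)$ from their conditional laws given the spins outside $Q_x$. These boxes are far apart, and we treat them independently. Let $\hat O_x$ be the probe at $x$ if $x$ is marked and $\sr_x\le r$, and let it be empty otherwise. Define $\hat O'_x$ likewise. In $Q_x$ we use a coupling under which $\hat O_x=\hat O'_x$ with maximal probability. Given $\gamma$, the two configurations still have laws $\PP$ and $\PP'$.

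We may assume that both configurations are regular. By the Cauchy--Schwarz inequality, the complementary event contributes a negligible amount to $D_k$.

Let $W$ be the union of two families of boxes.
\begin{enumerate}[label=(\alph*)]
\item The boxes $\Lambda_r(y)$ on which the base spins do not all agree, where $y$ is a non-isolated candidate or a site of $\ext B$.
\item The boxes $\Lambda_R(x)$, where $x$ is an isolated candidate with $\hat O_x\ne\hat O'_x$, and $R$ is the larger of the sizes of the two probes. An empty probe has size $0$.
\end{enumerate}
The resampling does not affect the boxes $\Lambda_r(y)$ centred at non-isolated candidates or at sites of $\ext B$. Hence $O$ and $O'$ reveal the same data outside $W$. We call the contribution of a box to the sum in Lemma \ref{lem:cost} its \emph{cost}.

\paragraph{Step 2: the cost of a box.} All revealed values are at most $r$. By Lemma \ref{lem:moments}, $A_w\le Cr$ and $t\chi(z)\le2\langle\tau_z\rangle_\circ\le Cr$. So a box of type (a) costs at most $Cr^{d+1}/t$.

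Consider a box $\Lambda_R(x)$ of type (b). The values revealed in it are at most $R$, and all other revealed sites are at distance at least $30\ell$ from $x$. By Lemma \ref{lem:moments}, $A_w\le CR$ in the box and $t\chi(z)\le C$ on its outer boundary. So its cost is at most $CR^{d+1}/t$. We claim that if $R\le R_1$ and $X_x$ does not occur, then for $L$ large its cost is at most
\begin{equation}\label{eq:gain}
C(R_1)\sqrt\eps/t .
\end{equation}

Let $\mathcal T$ be the ferromagnet $\mathcal S_x$ with $W\setminus\Lambda_R(x)$ deleted, and let $\mathcal T^-\preceq\mathcal T$ be the same with its field lowered by $t/2$. Both contain an intact tube from $x$. By Lemma \ref{lem:tube} and Griffiths' inequality, for $y\in\Lambda_{R_1+1}(x)$,
\[
\mf-o(1)\le\mathcal T^-[\tau_y]\le\mathcal T[\tau_y]\le\mathcal S_x[\tau_y]\le\mf+\eps .
\]
So in a monotone coupling of $\mathcal T^-$ and $\mathcal T$, the spins at $y$ differ by at most $2\eps$ in mean.

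Let $G=\exp(-\beta\sum\tau_w\tau_z)$, where the sum runs over the edges $wz$ leaving $\Lambda_R(x)$. Multiplying by $G$ decouples this box, so for $z\in\ext\Lambda_R(x)$,
\[
\langle\tau_z\rangle_\circ=\frac{\mathcal T[\tau_zG]}{\mathcal T[G]},\qquad\langle\tau_z\rangle_\circ^-=\frac{\mathcal T^-[\tau_zG]}{\mathcal T^-[G]} .
\]
The Gaussian moments of the spins near $x$ are bounded, and the denominators are bounded below by Jensen's inequality. By the Cauchy--Schwarz inequality, the two ratios differ by at most $C(R_1)\sqrt\eps$. Lemma \ref{lem:cost} now gives \eqref{eq:gain}.

\paragraph{Step 3: boxes of type (a).} The base pair is independent of $\gamma$, and it disagrees somewhere on $\Lambda_r(y)$ with probability at most $C\sum_{|z-y|\le r+2}d_z$. A site $y$ with $\Lambda_{\sqrt L}(y)\subset B$ is a non-isolated candidate with probability at most $tr^3L^{-c}$. The total expected cost of these sites is at most $Cr^{2d+4}L^{-c}D_k\le D_k/4$.

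Set $s=2\sqrt L$. The remaining sites $y$ lie within distance $\sqrt L+1$ of $\partial B$. Their total expected cost is at most
\[
Cr^{2d+1}t^{-1}(D_{k+s}-D_{k-s})\le\tfrac12L^{1/3}(D_{k+s}-D_{k-s}).
\]

\paragraph{Step 4: boxes of type (b).} A marked site $x$ with $\sr_x=R$ has $\gamma_x\le CtR^2$. Condition on $\gamma$ and on the base spins outside $Q_x$, which give ordered boundary conditions on $Q_x$. Since the coupling is maximal, the probability that $\hat O_x\ne\hat O'_x$ and one of the two probes has size $R$ is at most $\one_{\gamma_x\le CtR^2}\|\{\sr_x=R\}\|_R$. Here the norm refers to the two conditional laws in $Q_x$.

Apply Lemma \ref{lem:relative}(ii) in $Q_x$, with $N=100r$, and average. The conditional differences of magnetisations average to $d_y$, and the second sum in $S_R$ averages to a negligible quantity by Lemma \ref{lem:anchor}. So $x$ is the centre of a box of type (b) and radius $R$ with probability at most
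\[
CtR^2\sum_{y\in B}e^{-c(R+|y-x|)}d_y ,
\]
up to a negligible error.

The boxes with $R\le R_1$ for which $X_x$ occurs are treated separately. As $X_x$ is independent of $\gamma_x$, their expected cost is at most $C(R_1)\pi_L$ for each $x$. By Step 2, all other boxes of type (b) have total expected cost at most
\[
\Big(C(R_1)\sqrt\eps+C\sum_{R>R_1}R^{d+3}e^{-cR}\Big)D_k ,
\]
up to a negligible error. Choose $R_1$ large, and then $\eps$ small, so that this is at most $D_k/4$.

\paragraph{Step 5: conclusion.} We have shown that
\[
D_{k-s}\le D_k\le L^{1/3}(D_{k+s}-D_{k-s})+E ,
\]
where $E$ is $CL^d\pi_L$ plus a negligible term. Rearranging,
\[
D_{k-s}-E\le(1+L^{-1/3})^{-1}(D_{k+s}-E).
\]
Iterate this about $\sqrt L$ times, from radius $5L$ down to radius $L$. Since $D_{6L}\le CL^d$, we obtain $D_L\le E+CL^de^{-cL^{1/6}}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

We apply Lemma \ref{lem:contract} twice.

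First, let $\#$ be the free boundary condition. We show that $\pi_L\to0$. Let $\Lambda_{\sqrt L}(x)\subset B$ and $y\in\Lambda_{R_1+1}(x)$, and set $\hat m_y=\PP[\tau_y\mid O]$. With probability $1-o(1)$, the configuration is regular, $x$ is isolated, and $x$ is not a candidate. In that case $\hat m_y=\mathcal S_x[\tau_y]\ge\mf-o(1)$, by Lemma \ref{lem:tube} and Griffiths' inequality. On the other hand, $\hat m_y$ has a bounded second moment. By \eqref{eq:anchor} and monotonicity in the domain, its mean is $\nu[\tau_y]\le\mf+o(1)$. Hence $\hat m_y\to\mf$ in probability, uniformly in $x$ and $k$, and $\pi_L\to0$.

It follows that $D_L=o(L^d)$. So $\nu'[\tau_x]\le\mf+o(1)$ for some $x=x(L)\in\Lambda_L$. Let $\mu$ be a tempered Gibbs measure, and translate it by $x$. Outside an event of probability $Ce^{-cL}$, its spins on $\ext\Lambda_{8L}$ are at most $L$. Therefore $\mu[\tau_0]\le\nu'[\tau_x]+o(1)$, and
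\begin{equation}\label{eq:max}
\mu[\tau_0]\le\mf\qquad\text{for every tempered Gibbs measure }\mu .
\end{equation}

Now let $\#$ be arbitrary, with $\sfb\le10L$. We claim that $\pi_L=0$ for all large $L$, uniformly in $\#$. Otherwise, there is a sequence of ferromagnets $\mathcal S_x$ arising on the events $X_x$, and there are sites $y\in\Lambda_{R_1+1}(x)$, with $\mathcal S_x[\tau_y]>\mf+\eps$. In $\Lambda_{30\ell}(x)$, these ferromagnets have couplings $\beta$, single-site measure $\rho_t$ and field $t$, where $t\to0$ and $\ell\to\infty$. Translate $y$ to the origin. By Lemma \ref{lem:moments}, a subsequence converges to a tempered Gibbs measure $\mu$ for $(\rho,\beta)$ with $\mu[\tau_0]\ge\mf+\eps$. This contradicts \eqref{eq:max}. Lemma \ref{lem:contract} now shows that $D_L$ is negligible. \qed

\subsection{Proof of Theorem \ref{thm:ghs}}

The measure $\PP'$ does not depend on $\#$. By Proposition \ref{prop:key}, \eqref{eq:Delta} and Lemma \ref{lem:anchor}, the measures $\Psi^\#_{\Lambda_{10L}}$ with $\sfb\le10L$ are therefore at negligible distance from each other on $\Lambda_{L/2}$. We use this at one fixed scale to obtain an exponential rate.

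Let $m$ be a large multiple of $20$. For $x\in\Lambda_{7L}$, set
\[
\phi=(\sa_x\wedge m)\one_{x\lr\partial\Lambda_{m/20}(x)},\qquad\psi=\tau_x\one_{x\lr\partial\Lambda_{m/20}(x)}-\phi .
\]
Small clusters have uniform signs, so $\tau_x$ and $\phi+\psi$ have the same expectation under $\PP$, and also under $\PP'$. By the previous paragraph, the numbers $\Psi^\#_{\Lambda_m(x)}[\phi/m]$ with $\sfb\le m$ lie within $\eps_m$ of a constant, where $\eps_m$ decays faster than any power of $m$. The function $\psi$ vanishes unless $\sr_x\ge m/20$. On $\{\sr_x=R\}$, it is bounded by $2R$ and is determined by the configuration in $\Lambda_R(x)$.

Let $L$ be large compared with $m$, and apply Lemma \ref{lem:relative} in $\Lambda_L(x)$. Use part (i) for $\phi/m$ minus the constant, and part (ii) for $\psi$ on $\{\sr_x=R\}$ with $R\le L/40$. Lemma \ref{lem:anchor} bounds the remaining terms by $Ce^{-cL}$. We obtain
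\[
d_x\le\sum_{|y|\le L/2}q(y)\,d_{x+y}+Cme^{-cL},\qquad q(y)=Cm\eps_m\one_{|y|\le2m+3}+Cme^{-c(m+|y|)}.
\]
Fix $m$ so that $\sum_yq(y)\le\frac14$. Then fix $\alpha\in(0,c/8)$ so that $\sum_yq(y)e^{\alpha|y|}\le\frac12$. Set $w_x=d_xe^{\alpha(7L-|x|)^+}$. For $x\in\Lambda_{7L}$, we have $w_x\le\frac12\max_{\Lambda_{8L}}w+C$. On the rest of $\Lambda_{8L}$, we have $w_x\le CL$ by Lemma \ref{lem:moments}. Hence $\max w\le CL$, and
\[
d_x\le Ce^{-cL}\qquad\text{for }x\in\Lambda_{6L+3}.
\]

By \eqref{eq:Delta} and Lemma \ref{lem:anchor}, all the measures $\Psi^\#_{\Lambda_{10L}}$ with $\sfb\le10L$ are within $Ce^{-cL}$ of each other on $\Lambda_{6L}$. By the Markov property, $\Psi^0_\beta$ and $\Psi^1_\beta$ are limits of mixtures of these measures, up to an event of probability $Ce^{-cL}$ on which some boundary value exceeds $10L$. Thus $\Psi^0_\beta=\Psi^1_\beta$, and \eqref{eq:main} holds.

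For (C2), take $L=\lfloor(2n-1)/10\rfloor$, condition on the configuration outside $\Lambda_{10L}$, and apply \eqref{eq:main}. This bounds the covariance by $Ce^{-cn}$. The constant $C$ can be absorbed by decreasing $c$, since the covariance is at most $1/4$. The decay of $\langle\tau_0;\tau_x\rangle^+_\beta$ follows from (C2), as recalled in the introduction. \qed

\begin{thebibliography}{99}
\small
\bibitem{ABF} M. Aizenman, D. J. Barsky and R. Fern\'andez. The phase transition in a general class of Ising-type models is sharp. \emph{J. Stat. Phys.} 47 (1987).
\bibitem{BK} M. Biskup and R. Koteck\'y. Forbidden gap argument for phase transitions proved by means of chessboard estimates. \emph{Comm. Math. Phys.} 264 (2006).
\bibitem{Bod05} T. Bodineau. Slab percolation for the Ising model. \emph{Probab. Theory Related Fields} 132 (2005).
\bibitem{Bod06} T. Bodineau. Translation invariant Gibbs states for the Ising model. \emph{Probab. Theory Related Fields} 135 (2006).
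\bibitem{CFYZ} X. Chen, W. Feng, Y. Yin and X. Zhang. Rapid mixing of Glauber dynamics via spectral independence for all degrees. \emph{FOCS} (2021).
\bibitem{CE} Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS} (2022).
\bibitem{DCGR} H. Duminil-Copin, S. Goswami and A. Raoufi. Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature. \emph{Comm. Math. Phys.} 374 (2020).
\bibitem{EMN} R. S. Ellis, J. L. Monroe and C. M. Newman. The GHS and other correlation inequalities for a class of even ferromagnets. \emph{Comm. Math. Phys.} 46 (1976).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon. Phase transitions and reflection positivity I. \emph{Comm. Math. Phys.} 62 (1978).
\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer. Infrared bounds, phase transitions and continuous symmetry breaking. \emph{Comm. Math. Phys.} 50 (1976).
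\bibitem{GKP} T. S. Gunaratnam, D. Krachun and C. Panagiotis. Existence of a tricritical point for the Blume--Capel model on $\Z^d$. arXiv:2210.13394.
\bibitem{GKPPS} T. S. Gunaratnam, D. Krachun, C. Panagiotis, R. Panis and F. Severo. Supercritical sharpness for the random cluster representation of real-valued spin models. arXiv:2608.18045.
\bibitem{GPPS22} T. S. Gunaratnam, C. Panagiotis, R. Panis and F. Severo. Random tangled currents for $\varphi^4$: translation invariant Gibbs measures and continuity of the phase transition. arXiv:2211.00319.
\bibitem{GPPS25} T. S. Gunaratnam, C. Panagiotis, R. Panis and F. Severo. The supercritical phase of the $\varphi^4$ model is well behaved. Preprint (2025).
\bibitem{GPPS26} T. S. Gunaratnam, C. Panagiotis, R. Panis and F. Severo. Supercritical sharpness for Ising double random currents. arXiv:2610.20583.
\bibitem{KS} R. Koteck\'y and S. B. Shlosman. First-order phase transitions in large entropy lattice models. \emph{Comm. Math. Phys.} 83 (1982).
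\bibitem{LP} J. L. Lebowitz and E. Presutti. Statistical mechanics of systems of unbounded spins. \emph{Comm. Math. Phys.} 50 (1976).
\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997).
\bibitem{MO} F. Martinelli and E. Olivieri. Approach to equilibrium of Glauber dynamics in the one phase region I. The attractive case. \emph{Comm. Math. Phys.} 161 (1994).
\bibitem{New} C. M. Newman. Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.} 74 (1980).
\bibitem{PV} C. Panagiotis and W. Veitch. Subcritical sharpness for real-valued spin models. arXiv:2605.31344.
\bibitem{Rao} A. Raoufi. Translation-invariant Gibbs states of the Ising model: general setting. \emph{Ann. Probab.} 48 (2020).
\bibitem{XALP} J. C. Xavier, F. C. Alcaraz, D. Pe\~na Lara and J. A. Plascak. The critical behaviour of the spin-3/2 Blume--Capel model in two dimensions. arXiv:cond-mat/9901176.
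\end{thebibliography}
\end{document}
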